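\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcounter{claimo}[section]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[claimo]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acc}{\mathrm{acc}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\TTT}{{\mathbb{T}}}
\newcommand{\betrag}[1]{\vert{#1}\vert}
\newcommand{\map}[3]{{#1}:{#2}\longrightarrow{#3}}
\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}

\begin{document}
\title{Squares, maxima, and ascent paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Lambie-Hanson and L\"ucke proved that, for infinite regular cardinals $\lambda<\kappa$, the principle $\square(\kappa)$ yields a $\kappa$-Aronszajn tree with a $\lambda$-ascent path. We give a short, self-contained proof of this theorem. The tree consists of functions into $\lambda$ that satisfy a local condition, and the ascent path is obtained by taking pointwise maxima with constants. The argument uses neither indexed squares nor subadditive colorings, and its only prerequisites are Fodor's Lemma and the basic closure properties of the club filter.
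\end{abstract}

\maketitle


\section{Introduction}\label{section:Introduction}

A tree of uncountable regular height can lack cofinal branches for a very robust reason: it can be \emph{special}. \emph{Ascent paths}, which go back to Laver, provide an equally robust way of keeping a branchless tree from being special. A $\lambda$-ascent path selects a $\lambda$-sequence of nodes from each level in such a way that any two of these sequences are comparable in all sufficiently large coordinates.\footnote{Precise definitions are given in Sections \ref{section:Trees} and \ref{section:Squares}.} By a result of Shelah (see \cite[Lemma 3]{ShSt}), if $\mu$ is an uncountable cardinal, then no special tree of height $\mu^+$ has such a path for a regular $\lambda<\mu$ different from $\cof(\mu)$.

Aronszajn trees with ascent paths were constructed from square sequences with additional properties by Shelah and Stanley in \cite{ShSt} and by Todor\v{c}evi\'{c} in \cite{To89}. Answering questions from \cite{Lu}, Lambie-Hanson and L\"ucke showed that an arbitrary $\square(\kappa)$-sequence suffices. The purpose of this note is to give a simpler proof of their theorem.

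\begin{theorem}[{\cite[Theorem 1.1]{LHL}}]\label{main_thm}
 Assume that $\kappa$ is an uncountable regular cardinal and that $\square(\kappa)$ holds. Then, for every infinite regular cardinal $\lambda<\kappa$, some $\kappa$-Aronszajn tree contains a $\lambda$-ascent path.
\end{theorem}

The proof in \cite{LHL} has three stages. First, a lemma of Rinot from \cite{Ri} is used to improve the given square sequence. Next, a recursion with six cases turns this sequence into a matrix of clubs witnessing the indexed square principle $\square^{\mathrm{ind}}(\kappa,\lambda)$ of \cite{LH}. Finally, the matrix gives rise to $\lambda$-many trees of codes of walks, and theorems of Todor\v{c}evi\'{c} from \cite{To87} are applied to show that their disjoint union is Aronszajn. In later work, Lambie-Hanson and Rinot \cite{KF3} derived a weak indexed square from a weakening of $\square(\kappa)$, showed that it is equivalent to the existence of a closed, subadditive, unbounded coloring, and related such colorings to trees with ascent paths.

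The proof below retains a version of the first stage and replaces the other two by a single definition. We label the ordinals below $\kappa$ with elements of $\lambda$, and we let $f_\beta(\xi)$ be the largest label met on the walk from $\beta$ down to $\xi$. Our tree consists of all functions that, near each ordinal $\delta$ in their domain, agree with $\max\{i,f_\delta\}$ for some $i<\lambda$. One induction shows that the functions $f_\beta$ belong to this tree. A second induction shows that its levels are small and that any two nodes on the same level become equal after taking the maximum with a large constant, which gives the ascent path. The labels themselves rule out cofinal branches. We do not reprove the implication from $\square(\kappa)$ to $\square^{\mathrm{ind}}(\kappa,\lambda)$, which has further applications in \cite{LHL}; the point is that Theorem \ref{main_thm} does not need it.

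Several ingredients are borrowed. Lemma \ref{label_lemma} is a weak form of Rinot's \cite[Lemma 3.2]{Ri}, and its proof is a variant of his argument (see also \cite[Section 1]{BR}). Using such a lemma to attach indices below $\lambda$ to ordinals is also the first step in \cite{LHL}. Walks on ordinals are due to Todor\v{c}evi\'{c} \cite{To87}, and the inductions below are modeled on his coherence arguments (see \cite{To07}). Maximizing a labeling along a walk is a known way to produce unbounded colorings (see \cite[Section 4]{KF1}), and cutting off a coloring at $i$ in the $i$-th coordinate is suggested by the connection between subadditive colorings and ascent paths (see \cite[Section 3]{KF3}). The contribution of this note is the observation that the local condition above can take the place of subadditivity, so that this coloring produces the tree directly.


\section{Trees and ascent paths}\label{section:Trees}

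We use the terminology of \cite{LHL}. A \emph{tree} is a partial order $\TTT$ in which the predecessors of each node are well-ordered, and its \emph{level} $\TTT(\alpha)$ consists of the nodes whose predecessors have order type $\alpha$. The \emph{height} of $\TTT$ is the index of its first empty level.

\begin{definition}
 Let $\lambda<\kappa$ be infinite cardinals with $\kappa$ regular, and let $\TTT$ be a tree of height $\kappa$.
 \begin{enumerate}
  \item A \emph{cofinal branch} through $\TTT$ is a linearly ordered subset that meets unboundedly many levels.

  \item $\TTT$ is a \emph{$\kappa$-Aronszajn tree} if it has no cofinal branch and each of its levels has fewer than $\kappa$ elements.

  \item A \emph{$\lambda$-ascent path} through $\TTT$ is a sequence $\seq{\map{b_\alpha}{\lambda}{\TTT(\alpha)}}{\alpha<\kappa}$ such that, whenever $\alpha<\beta<\kappa$, we have $b_\alpha(i)<_\TTT b_\beta(i)$ for all sufficiently large $i<\lambda$.
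 \end{enumerate}
\end{definition}

Given an ordinal $i$ and an ordinal-valued function $t$, we write $i\vee t$ for the function $\xi\mapsto\max\{i,t(\xi)\}$ with the same domain as $t$. Note that $j\vee(i\vee t)=\max\{i,j\}\vee t$. Given a set $C$ of ordinals, we write $\acc(C)$ for the set of all nonzero $\delta\in C$ with $\sup(C\cap\delta)=\delta$. Our convention is that $\sup(\emptyset)=0$.


\section{Square principles}\label{section:Squares}

\begin{definition}
 Let $\kappa$ be an uncountable regular cardinal. The principle $\square(\kappa)$ asserts that there is a \emph{$\square(\kappa)$-sequence}, i.e., a sequence $\seq{C_\beta}{\beta\in\acc(\kappa)}$ with the following properties:
 \begin{enumerate}
  \item Each $C_\beta$ is a club in $\beta$.

  \item If $\delta\in\acc(C_\beta)$, then $C_\delta=C_\beta\cap\delta$.

  \item No club $D$ in $\kappa$ satisfies $C_\delta=D\cap\delta$ for all $\delta\in\acc(D)$.
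 \end{enumerate}
\end{definition}

For the rest of this note, fix infinite cardinals $\lambda<\kappa$ with $\kappa$ regular, and a $\square(\kappa)$-sequence $\seq{C_\beta}{\beta\in\acc(\kappa)}$. We start by constructing the labeling.

\begin{lemma}\label{label_lemma}
 There is a function $\map{h}{\kappa}{\lambda}$ with the following properties:
 \begin{enumerate}
  \item If $\beta\in\acc(\kappa)$ and $\delta\in\acc(C_\beta)$, then $h(\delta)\leq h(\beta)$.

  \item For every $i<\lambda$, the set $h^{-1}\{i\}$ is stationary in $\kappa$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Given $\eta<\kappa$, define a regressive function on the limit ordinals $\beta\in(\eta,\kappa)$ by $m_\eta(\beta)=\min(C_\beta\setminus\eta)$. Let $A_\eta$ be the set of values that $m_\eta$ takes stationarily often.

 Suppose that for every $\eta<\kappa$ there is a $\tau_\eta<\kappa$ with $A_\eta\subseteq\tau_\eta$. By Fodor's Lemma, there are clubs $E_\eta$ in $\kappa$ on which $m_\eta$ is defined and less than $\tau_\eta$. Consider the club
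 \[
  E ~ = ~ \Set{\delta\in\acc(\kappa)}{\delta\in E_\eta \text{ and } \tau_\eta<\delta \text{ for all } \eta<\delta}.
 \]
 If $\delta<\beta$ are in $E$, then $\eta\leq m_\eta(\beta)<\tau_\eta<\delta$ for all $\eta<\delta$. Hence $\delta\in\acc(C_\beta)$ and $C_\delta=C_\beta\cap\delta$. It follows that $D=\bigcup\Set{C_\beta}{\beta\in E}$ is a club in $\kappa$ with $D\cap\beta=C_\beta$ for all $\beta\in E$. Every $\delta\in\acc(D)$ lies in $\acc(C_\beta)$ for some $\beta\in E$, and therefore $C_\delta=D\cap\delta$. This contradicts the definition of a $\square(\kappa)$-sequence.

 We can thus fix an $\eta$ such that $A_\eta$ is unbounded in $\kappa$, and a function $\map{\pi}{\kappa}{\lambda}$ that maps $A_\eta$ onto $\lambda$. Set $h(\beta)=\pi(m_\eta(\beta))$ for limit ordinals $\beta>\eta$, and $h(\beta)=0$ for all other $\beta$. Then (2) is immediate. For (1), let $\delta\in\acc(C_\beta)$. If $\delta\leq\eta$, then $h(\delta)=0$. Otherwise, $m_\eta(\delta)=m_\eta(\beta)$ and so $h(\delta)=h(\beta)$.
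\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
 Let $h$ be given by Lemma \ref{label_lemma}, and set $C_{\beta+1}=\{\beta\}$ for all $\beta<\kappa$. By recursion on $\beta<\kappa$, define $\map{f_\beta}{\beta+1}{\lambda}$ by $f_\beta(\beta)=0$ and
 \begin{equation}\label{recursion}
  f_\beta(\xi) ~ = ~ \max\{h(\beta), ~ f_{\min(C_\beta\setminus\xi)}(\xi)\} \quad \text{for all } \xi<\beta.
 \end{equation}
 Let $\TTT$ be the set, ordered by inclusion, of all functions $\map{t}{\alpha+1}{\lambda}$ with $\alpha<\kappa$ that satisfy the following statement for every $0<\delta\leq\alpha$:
 \begin{enumerate}
  \item[$(*)_\delta$] There are $\varepsilon<\delta$ and $i<\lambda$ such that $t$ agrees with $i\vee f_\delta$ on $(\varepsilon,\delta]$.
 \end{enumerate}
 The set $\TTT$ is closed under restrictions to successor ordinals. Hence it is a tree, and $\TTT(\alpha)$ consists of its elements with domain $\alpha+1$. Moreover, if $t\in\TTT$ and $j<\lambda$, then $j\vee t\in\TTT$.

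 \begin{claim}\label{member_claim}
  If $\beta<\kappa$, then $f_\beta\in\TTT(\beta)$. In particular, $\TTT$ has height $\kappa$.
 \end{claim}

 \begin{proof}[Proof of the Claim]
  We argue by induction on $\beta$. It suffices to verify $(*)_\delta$ for $0<\delta<\beta$, because the case $\delta=\beta$ is trivial. Set $\varepsilon=\sup(C_\beta\cap\delta)$ and $\gamma=\min(C_\beta\setminus\delta)$, so that $\varepsilon\leq\delta\leq\gamma<\beta$.

  If $\varepsilon<\delta$, then $\min(C_\beta\setminus\xi)=\gamma$ for all $\xi\in(\varepsilon,\delta]$, so $f_\beta$ agrees with $h(\beta)\vee f_\gamma$ on $(\varepsilon,\delta]$. The latter function satisfies $(*)_\delta$ by the induction hypothesis, and hence so does $f_\beta$.

  If $\varepsilon=\delta$, then $\delta\in\acc(C_\beta)$. Thus $h(\delta)\leq h(\beta)$, and $\min(C_\beta\setminus\xi)=\min(C_\delta\setminus\xi)$ for all $\xi<\delta$. Comparing \eqref{recursion} for $\beta$ and for $\delta$, we see that $f_\beta$ agrees with $h(\beta)\vee f_\delta$ below $\delta$. These functions also agree at $\delta$, because $\gamma=\delta$.
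 \end{proof}

 \begin{claim}\label{level_claim}
  The following statements hold for all $\alpha<\kappa$:
  \begin{enumerate}
   \item[(a)] $\betrag{\TTT(\alpha)}<\kappa$.

   \item[(b)] If $s,t\in\TTT(\alpha)$, then $j\vee s=j\vee t$ for all sufficiently large $j<\lambda$.
  \end{enumerate}
 \end{claim}

 \begin{proof}[Proof of the Claim]
  We argue by induction on $\alpha$. Both statements are clear for $\alpha=0$, so let $\alpha>0$. A node $t\in\TTT(\alpha)$ is determined by witnesses $\varepsilon$ and $i$ for $(*)_\alpha$ together with the node $t\restriction(\varepsilon+1)\in\TTT(\varepsilon)$. Since $\kappa$ is regular, we get
  \[
   \betrag{\TTT(\alpha)} ~ \leq ~ \lambda\cdot\sum_{\varepsilon<\alpha}\betrag{\TTT(\varepsilon)} ~ < ~ \kappa.
  \]
  Now let $s,t\in\TTT(\alpha)$, and pick an $\varepsilon<\alpha$ large enough to witness $(*)_\alpha$ for both of them. For all sufficiently large $j<\lambda$, the functions $j\vee s$ and $j\vee t$ agree on $(\varepsilon,\alpha]$, where both equal $j\vee f_\alpha$, and they agree on $\varepsilon+1$ by the induction hypothesis.
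 \end{proof}

 \begin{claim}\label{branch_claim}
  There is no cofinal branch through $\TTT$.
 \end{claim}

 \begin{proof}[Proof of the Claim]
  The union of such a branch would be a function $\map{g}{\kappa}{\lambda}$ that satisfies $(*)_\delta$ for all $0<\delta<\kappa$. Pick $j<\lambda$ such that $H=g^{-1}\{j\}$ is unbounded in $\kappa$. Since $h^{-1}\{j+1\}$ is stationary, it contains a limit ordinal $\delta$ with $\sup(H\cap\delta)=\delta$. By $(*)_\delta$ and \eqref{recursion}, all sufficiently large $\xi<\delta$ satisfy
  \[
   g(\xi) ~ \geq ~ f_\delta(\xi) ~ \geq ~ h(\delta) ~ > ~ j.
  \]
  But some of these $\xi$ are in $H$, a contradiction.
 \end{proof}

 The three claims show that $\TTT$ is a $\kappa$-Aronszajn tree. Given $\alpha<\kappa$, define $\map{b_\alpha}{\lambda}{\TTT(\alpha)}$ by $b_\alpha(i)=i\vee f_\alpha$. If $\alpha<\beta<\kappa$, then $f_\alpha$ and $f_\beta\restriction(\alpha+1)$ both belong to $\TTT(\alpha)$ by Claim \ref{member_claim}, so Claim \ref{level_claim} yields
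 \[
  b_\alpha(i) ~ = ~ b_\beta(i)\restriction(\alpha+1) ~ <_\TTT ~ b_\beta(i)
 \]
 for all sufficiently large $i<\lambda$. Thus $\seq{b_\alpha}{\alpha<\kappa}$ is a $\lambda$-ascent path through $\TTT$.
\end{proof}


\end{document}
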